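\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\wh}{\widehat}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Hypothesis}

\title[The commuting graph and the soluble radical]{The commuting graph and the soluble radical of a finite group with trivial centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the commuting graph of a finite group with trivial centre determines the order of the group, and determines its soluble radical up to sections of centralizers. It follows that a smallest soluble group having the commuting graph of an insoluble group, if there is one, has non-trivial centre.
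\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are finite. For a non-abelian group $G$, the \emph{commuting graph} $\Gamma(G)$ has vertex set $G\setminus Z(G)$, and its edges are the pairs of distinct commuting vertices. This graph is much better behaved when the centre is trivial. Giudici and Parker \cite{GP} found $2$-groups with connected commuting graphs of arbitrarily large diameter, whereas Morgan and Parker \cite{MP} showed that no component of $\Gamma(G)$ has diameter greater than $10$ if $Z(G)=1$. Here we ask what the graph says about the group. Abdollahi, Akbari and Maimani \cite[Conjecture 1.1]{AAM} conjectured that $\Gamma(G)$ determines $|G|$, and in \cite[Problem 16.1]{Kour} they ask whether it determines simplicity, nilpotency and solubility. The conjecture on orders is false, by an example of Isaacs which appears in \cite{Mo}. Once again the groups involved are nilpotent. We prove

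\begin{theorem}\label{Main}
Suppose that $G\ne 1$ is a group with trivial centre and that $H$ is a group with $\Gamma(H)\cong\Gamma(G)$.
\begin{enumerate}
\item[(i)] We have $Z(H)=1$ and $|H|=|G|$.
\item[(ii)] There are normal subgroups $R$ of $G$ and $R^*$ of $H$, whose non-identity elements correspond under an isomorphism $\Gamma(G)\to\Gamma(H)$, such that neither $G/R$ nor $H/R^*$ has a non-trivial soluble normal subgroup. Moreover, each composition factor of $R$ is involved in $C_G(Z(P))$ for some Sylow subgroup $P\neq 1$ of $G$, and the same holds for $R^*$ in $H$.
\end{enumerate}
\end{theorem}

In particular, if the centralizers named in (ii) are soluble, then $R$ and $R^*$ are the soluble radicals of $G$ and $H$. If $G$ is soluble, then $R^*=H$, and so $H$ is soluble as soon as these centralizers in $H$ are. No restriction is placed on the Fitting height or on the number of primes.

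\begin{cor}\label{minimal}
Suppose that there are a soluble group $G$ and an insoluble group $H$ with $\Gamma(G)\cong\Gamma(H)$, and choose them with $|G|$ minimal. Then $Z(G)\ne1$ and $Z(H)\ne 1$.
\end{cor}

The method also applies to groups with a centre, provided that the orders agree.

\begin{theorem}\label{centre}
Suppose that $G$ is soluble, $H$ is insoluble, $|G|=|H|$ and $\Gamma(G)\cong\Gamma(H)$. Then $G$ has a subgroup $K$ such that
\begin{enumerate}
\item[(i)] $\Gamma(K)$ is isomorphic to the commuting graph of an insoluble subgroup of $H$;
\item[(ii)] $K$ has no normal $q$-complement for any prime $q$ dividing $|K|$; and
\item[(iii)] $K$ has a non-normal Sylow subgroup $P$ with $C_K(P)=Z(K)$.
\end{enumerate}
\end{theorem}

Recall that an \emph{$A$-group} is a group whose Sylow subgroups are all abelian.

\begin{cor}\label{classes}
Suppose that $G$ is a non-abelian soluble group which either has a Sylow tower or is an extension of an $A$-group by a nilpotent group; for example, $G$ may be any metabelian group which is not abelian. If $|H|=|G|$ and $\Gamma(H)\cong\Gamma(G)$, then $H$ is soluble. If $G$ is itself an $A$-group, then the assumption on the orders can be omitted, and $H$ has the same Fitting height as $G$.
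\end{cor}

These results do not settle the solubility question of \cite[Problem 16.1]{Kour}. Even when $Z(G)=1$ they only transfer it to proper centralizers, and these have non-trivial centres. Our argument stops at groups, such as $\mathrm{GL}_2(3)$, which satisfy parts (ii) and (iii) of Theorem~\ref{centre}, because no proper centralizer then contains $P$.

Theorem~\ref{Main}(i) was previously known for particular families. The symmetric and alternating groups are among those treated in \cite{AAM, MSZZ}, and Darafsheh \cite{Da} dealt with all the simple groups. Solomon and Woldar \cite{SW} then showed that a simple group is determined up to isomorphism by its commuting graph; see \cite{ACMM} for direct products of simple groups and for algorithmic questions. At the other extreme, the order of a $p$-group is determined by its graph \cite{AADS}. Nilpotency is preserved when $|G|=|H|$ \cite[Theorem 3.24]{AAM}, and Grazian and Monetta \cite{GM} studied the case of unequal orders for groups with abelian centralizers. Groups of equal order with isomorphic commuting graphs have the same prime graph \cite{AI, CM}. For solubility, the closest earlier results known to us are those of \cite{AAM} on groups in which all proper centralizers are abelian.

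Part (i) of Theorem~\ref{Main} comes from a count of conjugacy classes when $F(G)\ne1$, and from an inspection of the almost simple groups when $F(G)=1$. The main work lies in part (ii), whose proof from (i) does not use the classification of the finite simple groups. We first adjust the graph isomorphism so that it respects the decomposition of each element into its $p$-parts. We then climb through normal subgroups which the two groups have in common. The difficulty is that, given such a subgroup $R$, the isomorphism need not respect the cosets of $R$, so there is no evident way to compare $\Gamma(G/R)$ with $\Gamma(H/R)$. We avoid the quotient graphs altogether. By a weighted count, which is a finite instance of the mass transport principle, we compute from the graph the number of conjugates $D$ of a suitable centralizer for which a given $p$-element lies in $DR$. This locates the $p$-elements of the core of $DR$, and that is enough to produce a larger common normal subgroup.

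Section~\ref{prelim} contains the background results, and Theorem~\ref{Main}(i) is proved in Section~\ref{order}. The $p$-parts are dealt with in Section~\ref{primes}. Section~\ref{count} contains the counting argument, and in Section~\ref{normal} we use it to construct normal subgroups. The results stated above are assembled in Section~\ref{final}.

We write $g_p$ for the $p$-part of an element $g$, and $n_p$ for the $p$-part of an integer $n$. The identity counts as a $p$-element for every prime $p$. A group is \emph{involved} in $G$ if it is isomorphic to a quotient of a subgroup of $G$. The terms of the upper Fitting series of $G$ are denoted by $F_i(G)$.

\section{Preliminaries}\label{prelim}

A subgroup of $G$ is \emph{closed} if it equals $C_G(Y)$ for some subset $Y$ of $G$. The closed subgroups include $G$ and $Z(G)$, and intersections and conjugates of closed subgroups are closed. The smallest closed subgroup containing $Y$ is $C_G(C_G(Y))$, and it is abelian if the elements of $Y$ commute. The divisibility conditions in our first lemma are essentially those used in \cite{AAM, Da}.

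\begin{lemma}\label{div}
Suppose that $G$ and $H$ are non-abelian, $\Gamma(G)\cong\Gamma(H)$ and $d=|Z(H)|-|Z(G)|$. If $D$ is a closed subgroup of $G$, then
\begin{enumerate}
\item[(i)] $|Z(H)|$ divides $|D|-|Z(G)|$; and
\item[(ii)] $|D|+d$ is a positive divisor of $d(|G:D|-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be an isomorphism of the graphs and write $D=C_G(Y)$ with $Y\subseteq G\setminus Z(G)$. Then $D^*=C_H(\varphi(Y))$ is the union of $Z(H)$ and $\varphi(D\setminus Z(G))$, so $|D^*|=|D|+d$. Thus $|D|-|Z(G)|=|D^*|-|Z(H)|$, which gives (i). Also $|D^*|$ divides
$$|H|-|D^*|=|G|-|D|=(|D^*|-d)(|G:D|-1),$$
which gives (ii).
\end{proof}

The next lemma relies on the classification of the finite simple groups.

\begin{lemma}\label{simple}
Suppose that $S$ is a non-abelian simple group and $S\le A\le\Aut(S)$. Then $S$ has a subgroup $U$ such that $C_A(U)\ne1$ and every prime divisor of $|C_A(U)|-1$ divides $|S|$.
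\end{lemma}

\begin{proof}
If $S=\mathrm{Alt}(n)$ with $n\ge7$, let $U=\mathrm{Alt}(n-3)$. Then $|C_A(U)|$ is $3$ or $6$.

If $S$ is sporadic or is the Tits group, then $|A:S|\le2$, the prime $3$ divides $|S|$, and $S$ has an involution $t$ with $Z(C_S(t))=\langle t\rangle$; see \cite{ATLAS} and \cite[Table 5.3]{GLS3}. For $U=C_S(t)$ we have $C_A(U)\cap S=\langle t\rangle$, and so $|C_A(U)|$ is $2$ or $4$.

In the remaining cases $S$ is a group of Lie type in some characteristic $r$. Here we regard $\mathrm{Alt}(6)$, $\mathrm G_2(2)'$ and ${}^2\mathrm G_2(3)'$ as $\PSL_2(9)$, $\mathrm{PSU}_3(3)$ and $\PSL_2(8)$. Let $U\in\Syl_r(S)$. By \cite[Theorem 2.5.1]{GLS3}, an automorphism normalizing $U$ is the product of an inner automorphism induced by an element of $U$ with diagonal, field and graph automorphisms. A non-trivial product of automorphisms of the last three kinds acts non-trivially on $U/\Phi(U)$, as one sees on the fundamental root subgroups. Hence $C_A(U)=Z(U)$.

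Let $q$ be the order of the defining field if $S$ is a Suzuki or Ree group, and the order of a long root subgroup otherwise. By \cite[Theorem 3.3.1]{GLS3}, $|Z(U)|=q$ in the first case and $|Z(U)|\in\{q,q^2\}$ in the second. In the first case $q-1$ divides $|S|$. In the second, $\PSL_2(q)$ is involved in $S$, and so every prime divisor of $q^2-1$ divides $|S|$.
\end{proof}

The following two facts are needed only for Theorem~\ref{centre} and its corollaries.

\begin{lemma}\label{known}
Let $G$ be a group.
\begin{enumerate}
\item[(i)] If $P$ is an abelian Sylow subgroup of $G$, then $P\cap G'\cap Z(G)=1$.
\item[(ii)] If $n$ divides $|G|$ and the equation $x^n=1$ has exactly $n$ solutions in $G$, then the solutions form a subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \cite[Satz IV.2.2]{Hu}. Part (ii) is the conjecture of Frobenius proved by Iiyori and Yamaki \cite{IY}.
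\end{proof}

\section{The commuting graph and the order}\label{order}

In this section $G$ and $H$ are non-abelian groups with $\Gamma(G)\cong\Gamma(H)$. As the graphs have the same number of vertices, $|G|=|H|$ if and only if $|Z(G)|=|Z(H)|$. We begin with groups which have an abelian normal subgroup. Following \cite{Beike}, we can weaken the condition $Z(G)=1$ to $G'\cap Z(G)=1$.

\begin{lemma}\label{Fnot1}
Suppose that $G'\cap Z(G)=1$ and $F(G/Z(G))\ne1$. Then $|G|=|H|$.
\end{lemma}

\begin{proof}
Put $Z=Z(G)$, $a=|Z|$, $b=|Z(H)|$, $d=b-a$ and $n=b/\gcd(a,b)$, and assume that $d\neq0$. Note that $|d|<\max\{a,b\}\le an$. By Lemma~\ref{div}(i), $|D:Z|\equiv1\pmod n$ for every closed subgroup $D$. Since $G$ is closed, we also have $|G:D|\equiv 1\pmod n$.

Let $V_0/Z$ be a non-trivial abelian normal subgroup of $G/Z$. Then $V_0'\le G'\cap Z=1$, so $V=C_G(C_G(V_0))$ is a closed abelian normal subgroup which properly contains $Z$. As $G'\cap Z=1$, the class of $wZ$ in $G/Z$ has size $|G:C_G(w)|$, and this is congruent to $1$ modulo $n$. The number of non-trivial classes of $G/Z$ in $V/Z$ is therefore congruent to $|V:Z|-1$, and so is a positive multiple of $n$. Taking a smallest of these classes, we find $w\in V\setminus Z$ such that $m=|G:C_G(w)|$ satisfies $nm<|V:Z|$.

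Set $E=C_G(w)$. Since $m>1$ and $d\neq 0$, Lemma~\ref{div}(ii) gives $|E|+d\le|d|(m-1)$. Hence
$$|E|\le|d|m<anm<|V|,$$
which is impossible as $V\le E$.
\end{proof}

\begin{lemma}\label{Fis1}
Suppose that $F(G)=1$. Then $Z(H)=1$.
\end{lemma}

\begin{proof}
Write $F^*(G)=S\times T$, where $S$ is a component of $G$ and $T$ is the product of the other components. Then $A=C_G(T)$ normalizes $S$ and $C_A(S)=C_G(F^*(G))=1$. So $S\le A\le\Aut(S)$. Choose $U\le S$ as in Lemma~\ref{simple}. The subgroup $C_A(U)=C_G(UT)$ is closed, so $|Z(H)|$ divides $|C_A(U)|-1$ by Lemma~\ref{div}(i). Hence every prime divisor of $|Z(H)|$ divides $|G|$. But $|Z(H)|$ also divides $|G|-1$.
\end{proof}

Together these two lemmas prove Theorem~\ref{Main}(i).

\section{The commuting graph and the prime decomposition}\label{primes}

If $|G|=|H|$, then an isomorphism $\Gamma(G)\to\Gamma(H)$ extends, by any bijection between the centres, to a bijection $\varphi:G\to H$ such that $x$ and $y$ commute if and only if $\varphi(x)$ and $\varphi(y)$ commute. We say that such a bijection \emph{preserves commutation}. It need not take $p$-elements to $p$-elements, but this can be repaired.

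\begin{lemma}\label{parts}
If there is a bijection $\varphi:G\to H$ which preserves commutation, then there is a bijection $\psi:G\to H$ which preserves commutation and satisfies $\psi(g_p)=\psi(g)_p$ for all $g\in G$ and all primes $p$.
\end{lemma}

\begin{proof}
The map $\varphi$ induces a bijection between the closed abelian subgroups of $G$ and those of $H$, preserving orders and inclusions. For $x$ in either group, let $[x]$ be the smallest closed subgroup containing $x$. It is abelian, and $x$ commutes with $y$ if and only if $[x]$ centralizes $[y]$.

For a closed abelian subgroup $A$, let $\nu_p(A)$ be the number of $p$-elements $x$ with $[x]=A$. As $A$ has exactly $|A|_p$ elements of $p$-power order,
$$\sum_{B\le A}\nu_p(B)=|A|_p,$$
where $B$ runs over the closed subgroups contained in $A$. By induction on $|A|$ we obtain $\nu_p(A)=\nu_p(\varphi(A))$. So there is a bijection $\psi_p$ from the $p$-elements of $G$ to those of $H$ with $\psi_p(1)=1$ and $[\psi_p(x)]=\varphi([x])$ for all $x$. For any primes $p$ and $q$, equal or not, a $p$-element $x$ commutes with a $q$-element $y$ if and only if $\psi_p(x)$ commutes with $\psi_q(y)$.

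In any group, $g\mapsto(g_p)_p$ is a bijection onto the set of pairwise commuting families $(x_p)_p$ in which $x_p$ is a $p$-element. Furthermore, $g$ and $h$ commute if and only if every $g_p$ commutes with every $h_q$. Hence $\psi(g)=\prod_p\psi_p(g_p)$ has the required properties.
\end{proof}

We use $\psi$ to identify the underlying sets of $G$ and $H$. The arguments of the next two sections need only the following properties of this identification.

\begin{hyp}\label{hyp}
$G$ and $H$ are groups with the same underlying set $\Omega$, and for every prime $p$ each element of $\Omega$ has the same $p$-part in $G$ as in $H$. Moreover, $\cF$ is a collection of subsets of $\Omega$, each of which is a subgroup of both $G$ and $H$. It contains $\Omega$ and $\{1\}$, and is closed under intersections, under conjugation in $G$ and under conjugation in $H$.
\end{hyp}

\begin{lemma}\label{family}
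Suppose that $G$ and $H$ have the same underlying set, the same commuting pairs and the same $p$-parts. Let $\cF$ consist of the closed subgroups of $G$, their normal Sylow subgroups and the trivial subgroup. Then Hypothesis~\ref{hyp} holds.
\end{lemma}

\begin{proof}
The two groups have the same closed subgroups. A closed subgroup $D$ has a normal Sylow $p$-subgroup exactly when it has $|D|_p$ elements of $p$-power order, and these elements then form the Sylow subgroup. So the same definition applied to $H$ yields the same collection $\cF$, which is therefore invariant under both conjugation actions. If $P$ is a normal Sylow $p$-subgroup of $D$ and $E$ is closed, then $P\cap E$ is the normal Sylow $p$-subgroup of $D\cap E$. The intersection of $P$ with a normal Sylow subgroup of $E$ is either $P\cap E$ or trivial. Thus $\cF$ is closed under intersections.
\end{proof}

Assume Hypothesis~\ref{hyp}. The \emph{hull} $\wh Y$ of a subset $Y$ of $\Omega$ is the smallest member of $\cF$ containing $Y$. Taking hulls commutes with conjugation in either group. A \emph{common normal subgroup} is a subset of $\Omega$ which is a normal subgroup of both $G$ and $H$. We emphasize that its cosets in $G$ may differ from its cosets in $H$.

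\section{Counting modulo a normal subgroup}\label{count}

Throughout this section Hypothesis~\ref{hyp} holds, $R$ is a common normal subgroup and $p$ is a prime. Call $D\in\cF$ \emph{full} if $|D\cap R|_p=|R|_p$. For a $p$-element $x$, let $\cU(x)$ be the set of minimal elements, under inclusion, among the full members of $\cF$ which contain $x$. These notions are the same for $G$ and $H$.

Let $X$ be either $G$ or $H$. Products, cosets, normalizers and Sylow subgroups are now taken in $X$. For a $p$-element $x$, define
$$\cO(x)=\{\wh S\mid S\in\Syl_p(R\langle x\rangle)\}.$$
This set depends only on the coset $xR$. Since $R\langle x\rangle=RS$ for each such $S$, it is a single orbit under conjugation by $R$. Unlike $\cU(x)$, it may depend on $X$.

\begin{lemma}\label{orbits}
Suppose that $x$ is a $p$-element and that $D\in\cF$ is full.
\begin{enumerate}
\item[(i)] $\cU(x)=\{E\in\cO(x)\mid x\in E\}$.
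\item[(ii)] $x\in DR$ if and only if $D$ contains a member of $\cO(x)$. In this case $D\cap R$ acts transitively on the members of $\cO(x)$ contained in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $E$ is full and contains $x$, then $(E\cap R)\langle x\rangle$ has index coprime to $p$ in $R\langle x\rangle$. So there is $S\in\Syl_p(R\langle x\rangle)$ with $x\in S\le E$. Now $\wh S$ is full and $x\in\wh S\le E$. This shows that $\cU(x)\subseteq\cO(x)$. Conversely, a member of $\cO(x)$ which contains $x$ is full, and so contains a member of $\cU(x)$. As all members of $\cO(x)$ have the same order, (i) follows.

If $x\in DR$, then $R\langle x\rangle=R(D\cap R\langle x\rangle)$, so $D\cap R\langle x\rangle$ has index $|R:D\cap R|$ in $R\langle x\rangle$. This index is coprime to $p$. Hence $D$ contains some $S\in\Syl_p(R\langle x\rangle)$, and then $\wh S\le D$. Conversely, if $\wh S\le D$, then $x\in SR\le DR$. Finally, the Sylow $p$-subgroups of $R\langle x\rangle$ which lie in $D$ are Sylow subgroups of $D\cap R\langle x\rangle=(D\cap R)S$, and so are conjugate under $D\cap R$.
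\end{proof}

Although the orbit $\cO(x)$ may depend on $X$, its length does not. This is the central step.

\begin{lemma}\label{transport}
Suppose that $x$ is a $p$-element, $E\in\cU(x)$ and $E\le D\in\cF$. Then $|N_{D\cap R}(E)|$ is the same in $G$ as in $H$.
\end{lemma}

\begin{proof}
Note that $D$ is full. For a $p$-element $y$ of $D$, let $u(y)\ge1$ be the number of members of $\cU(y)$ contained in $D$. Put
$$T=\{g\in\Omega\mid E\in\cU(g_p)\text{ and }g_q\in R\text{ for all primes }q\ne p\}.$$
Neither $u$ nor $T$ depends on $X$, and $x\in T\cap E$. So it is enough to prove that
\begin{equation}\label{mass}
\sum_{g\in T\cap D}\frac1{u(g_p)}=|N_{D\cap R}(E)|\,\frac{|T\cap E|}{|E\cap R|}.
\end{equation}

Let $\cY$ be the set of cosets $yR$ for which $y$ is a $p$-element and $E\in\cO(y)$. Each of them meets $E$, by Lemma~\ref{orbits}(ii). A coset $gR$ has $p$-power order if and only if $g_q\in R$ for all $q\ne p$, and then $gR=g_pR$. Hence Lemma~\ref{orbits}(i) gives
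$$T=\{g\in\Omega\mid gR\in\cY\text{ and }g_p\in E\}.$$
In particular, $|T\cap E|=|\cY|\,|E\cap R|$.

Fix $Y=yR\in\cY$, and let $\cO$ be the set of members of $\cO(y)$ contained in $D$. By Lemma~\ref{orbits}(ii), $\cO$ is the orbit of $E$ under $D\cap R$. For $F\in\cO$, define
$$w(F)=\sum_{\substack{g\in Y\cap D\\ g_p\in F}}\frac1{u(g_p)}.$$
Conjugation by $D\cap R$ preserves $Y\cap D$ and the function $u$, and commutes with taking $p$-parts. So $w$ is constant on $\cO$. By Lemma~\ref{orbits}(i), for each $g\in Y\cap D$ the element $g_p$ lies in exactly $u(g_p)$ members of $\cO$. Therefore
$$|\cO|\,w(E)=\sum_{F\in\cO}w(F)=|Y\cap D|=|D\cap R|,$$
and so $w(E)=|N_{D\cap R}(E)|$. As $w(E)$ is the contribution of $Y$ to the left-hand side of \eqref{mass}, summing over $\cY$ completes the proof.
\end{proof}

\begin{prop}\label{cores}
Suppose that $\cD$ is a non-empty set of full members of $\cF$ which is invariant under conjugation in $G$ and in $H$. For each $p$-element $x$, the number of $D\in\cD$ with $x\in DR$ is the same in $G$ as in $H$. In particular, the subgroups $\bigcap_{D\in\cD}DR$ of $G$ and of $H$ contain the same $p$-elements.
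\end{prop}

\begin{proof}
Fix $E\in\cU(x)$. Consider the pairs $(F,D)\in\cO(x)\times\cD$ with $F\le D$, and give such a pair the weight $1/|D\cap R:N_{D\cap R}(F)|$. By Lemma~\ref{orbits}(ii), the pairs with a given $D$ have total weight $1$ if $x\in DR$, and otherwise there are none. The total weight of the pairs with a given $F$ does not depend on $F$, because $R$ preserves $\cD$ and is transitive on $\cO(x)$. Hence
$$|\{D\in\cD\mid x\in DR\}|=\frac{|R|}{|N_R(E)|}\sum_{E\le D\in\cD}\frac{|N_{D\cap R}(E)|}{|D\cap R|}.$$
By Lemma~\ref{transport}, applied to $\Omega$ and to each $D$ in the sum, the right-hand side does not depend on $X$.
\end{proof}

If the Sylow subgroups themselves belong to $\cF$, this already identifies the Fitting series.

\begin{cor}\label{Fitting}
Suppose that every Sylow subgroup of $G$ belongs to $\cF$. Then $F_i(G)=F_i(H)$ for all $i$.
\end{cor}

\begin{proof}
The members of $\cF$ of order $|\Omega|_p$ are exactly the Sylow $p$-subgroups of $G$, and also exactly those of $H$. Suppose that $R=F_i(G)=F_i(H)$. Then $g\in F_{i+1}(X)$ if and only if, for every prime $p$, the element $g_p$ lies in $\bigcap_{P\in\Syl_p(X)}PR$. Now apply Proposition~\ref{cores} and induction on $i$.
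\end{proof}

\section{Common normal subgroups}\label{normal}

We continue to assume Hypothesis~\ref{hyp}. In general the hull of a $p$-subgroup involves primes other than $p$, so we have to work with normal subgroups of $G$ and $H$ which are not yet known to be equal as sets.

A \emph{common class} is a subset of $\cF$ which is a single conjugacy class of subgroups both in $G$ and in $H$. If $M$ is normal in $G$ and $N$ is normal in $H$, we say that $(M,N)$ is \emph{matched} provided that, for every prime $p$, a member of $\cF$ contains a Sylow $p$-subgroup of $M$ if and only if it contains a Sylow $p$-subgroup of $N$. Products with $M$ are formed in $G$, and products with $N$ are formed in $H$.

\begin{lemma}\label{hulls}
Suppose that $M$ is normal in $G$ and $Q\in\Syl_p(M)$. Then $\wh QM$ is normal in $G$. If $(M,N)$ is matched, then the hulls of the Sylow $p$-subgroups of $M$ are precisely the hulls of the Sylow $p$-subgroups of $N$, and they form a common class.
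\end{lemma}

\begin{proof}
By the Frattini argument $G=MN_G(Q)$, and $N_G(Q)$ normalizes $\wh Q$. This proves the first statement. The hulls of the Sylow $p$-subgroups of $M$ form one class of $G$. They are the minimal elements among the members of $\cF$ which contain a Sylow $p$-subgroup of $M$. The corresponding statements hold for $N$, and the lemma follows.
\end{proof}

The pair $(G,H)$ is matched. So, for each $p$, the hulls of the Sylow $p$-subgroups of $G$ form a common class and coincide with the hulls of the Sylow $p$-subgroups of $H$. We call these subgroups the \emph{Sylow hulls}. A common class is \emph{small} if its members are contained in Sylow hulls.

\begin{lemma}\label{extend}
Suppose that $(M,N)$ is matched, $\cC$ is a common class and $C\in\cC$. If $CM$ is normal in $G$ and $CN$ is normal in $H$, then $(CM,CN)$ is matched.
\end{lemma}

\begin{proof}
Let $D\in\cF$. We claim that $D$ contains a Sylow $p$-subgroup of $CM$ if and only if $D$ contains a Sylow $p$-subgroup of $M$ and $|D\cap C_1|_p=|C|_p$ for some $C_1\in\cC$. These conditions are necessary by Sylow's Theorem. Suppose that they hold. Since $C_1M=CM$, the subgroup $D\cap CM$ contains a Sylow $p$-subgroup of $M$, and its image in $CM/M$ contains a Sylow $p$-subgroup of $CM/M$. Hence $|D\cap CM|_p=|CM|_p$, and the claim is proved. The same criterion applies to $CN$, and the result follows.
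\end{proof}

\begin{prop}\label{step}
Suppose that $R$ is a common normal subgroup and $O_p(G/R)\ne1$. Then there is a small common class $\cD$ such that, for $D\in\cD$, we have $D\not\subseteq R$ and the products $DR$ formed in $G$ and in $H$ are normal in $G$ and in $H$ respectively.
\end{prop}

\begin{proof}
Let $M/R=O_p(G/R)$. Consider the small common classes whose members contain a Sylow $p$-subgroup of $M$. The hulls of the Sylow $p$-subgroups of $G$ form one such class. Choose such a class $\cD$ whose members have least possible order, and let $D\in\cD$. Then $|D\cap R|_p=|R|_p$. Let $K$ be the core of $DR$ in $G$, and let $L$ be the core in $H$ of the product $DR$ formed in $H$. Then $M\le K$ and $R\le L$. By Proposition~\ref{cores}, $K$ and $L$ have the same set of $p$-elements. Denote this set by $\Delta$.

Since $|DR:D|$ is coprime to $p$, the subgroup $D$ contains a Sylow $p$-subgroup $Q$ of $K$, and so $\wh Q\le D$. By Lemma~\ref{hulls}, $\wh QK$ is a normal subgroup of $G$. It is contained in $DR$, and therefore $\wh Q\le K$.

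Consider those $E\in\cF$ all of whose $p$-elements lie in $\Delta$. Among them keep those for which $|E|_p$ is largest, and let $\cE$ be the set of minimal members of what remains. If all the $p$-elements of $E$ lie in $\Delta$, then a Sylow $p$-subgroup of $E$ lies in $K$, so $|E|_p\le|K|_p$. Equality holds for $E=\wh Q$, and whenever it holds $E$ contains a conjugate of $\wh Q$. Thus $\cE$ is the class of $\wh Q$ in $G$.

The definition of $\cE$ refers only to $\Delta$, $\cF$ and the set of $p$-elements. So the same argument in $H$ shows that $\cE$ is a single class of $H$ and that its members are contained in $L$. Hence $\cE$ is a common class. It is small because $\wh Q\le D$, and its members contain Sylow $p$-subgroups of $M$ because $M\le K$. The choice of $\cD$ now forces $D=\wh Q\in\cE$. Consequently $D\subseteq K\cap L$, which means that $DR=K$ in $G$ and $DR=L$ in $H$. Finally, $D\not\subseteq R$ as $K\ge M>R$.
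\end{proof}

\begin{theorem}\label{radical}
Assume Hypothesis~\ref{hyp}. Then there is a common normal subgroup $R$ such that, for $X=G$ and for $X=H$,
\begin{enumerate}
\item[(i)] $X/R$ has no non-trivial soluble normal subgroup; and
\item[(ii)] every composition factor of $R$ is involved in a Sylow hull, both being regarded as subgroups of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a matched pair $(M,N)$ \emph{admissible} if $M$ has the property in (ii) in $G$ and $N$ has it in $H$. The pair $(1,1)$ is admissible. Choose an admissible pair $(M,N)$ with $|M|+|N|$ maximal.

Suppose that $C$ belongs to a small common class, that $CM$ is normal in $G$ and that $CN$ is normal in $H$. Then $(CM,CN)$ is matched by Lemma~\ref{extend}. It is admissible because $CM/M$ and $CN/N$ are quotients of $C$, taken with its two group structures. So maximality gives
\begin{equation}\label{absorb}
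C\subseteq M\cap N.
\end{equation}

Let $\cC_p$ be the set of hulls of the Sylow $p$-subgroups of $M$. By Lemma~\ref{hulls}, applied in both groups, $\cC_p$ is a small common class and \eqref{absorb} applies to each of its members. Hence the $p$-elements of $M$ are exactly the $p$-elements which lie in some member of $\cC_p$, and the same is true of $N$. An element belongs to a subgroup if and only if all its $p$-parts do. Therefore $M=N$ as sets, and $R=M$ is a common normal subgroup satisfying (ii).

If (i) fails, then by symmetry we may assume that $O_p(G/R)\ne1$ for some prime $p$. Proposition~\ref{step} then provides a subgroup which contradicts \eqref{absorb}.
\end{proof}

\section{The proofs of the main results}\label{final}

Whenever $\Gamma(G)\cong\Gamma(H)$ and $|G|=|H|$, we identify the underlying sets by Lemma~\ref{parts} and take $\cF$ as in Lemma~\ref{family}. For a Sylow subgroup $P$ of $X\in\{G,H\}$ we then have
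\begin{equation}\label{bound}
\wh P\le C_X(C_X(P))\le C_X(Z(P)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Main}]
Part (i) follows from Lemmas~\ref{Fnot1} and~\ref{Fis1}. We may therefore make the identification above, and (ii) follows from Theorem~\ref{radical} and \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{centre}]
Let $K$ be a minimal subset which is both a subgroup of $G$ and an insoluble subgroup of $H$. Write $K_G$ and $K_H$ for the two groups so obtained. They have the same commuting pairs and the same $p$-parts. In particular, (i) holds.

Suppose that $q$ divides $|K|$ and that $K_G$ has a normal $q$-complement $J$. Then $J$ is the set of elements of $K$ with trivial $q$-part. By Lemma~\ref{known}(ii), $J$ is also a normal $q$-complement of $K_H$. It is insoluble as a subgroup of $H$, contrary to the choice of $K$. This proves (ii).

Apply Lemma~\ref{family} and Theorem~\ref{radical} to $K_G$ and $K_H$. Since $K_G$ is soluble, $R=K$. Hence there is a Sylow subgroup $P$ of $K_G$ whose hull is insoluble as a subgroup of $K_H$. By minimality $\wh P=K$, and so $C_K(P)=Z(K)$ by \eqref{bound}. If $P$ were normal in $K_G$, we would have $K=\wh P=P$, whereas $K_H$ is insoluble. This proves (iii).
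\end{proof}

\begin{proof}[Proof of Corollary~\ref{minimal}]
If one of the centres is trivial, then both are, and $|G|=|H|$, by Theorem~\ref{Main}(i). The subgroup $K$ of Theorem~\ref{centre} has $Z(K)\ge Z(P)\ne1$. So $K<G$, and Theorem~\ref{centre}(i) contradicts the minimality of $|G|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
Assume that $|G|=|H|$ and that $H$ is insoluble. Take $K$ and $P\in\Syl_p(K)$ as in Theorem~\ref{centre}. If $G$ has a Sylow tower, then so does $K$, against Theorem~\ref{centre}(ii). So $K$ has a normal $A$-subgroup with nilpotent quotient. It follows that $J=O^p(K)$ has an abelian Sylow $p$-subgroup $Q=P\cap J$. As $J=O^p(J)$, we have $Q\le J'$, and Lemma~\ref{known}(i) gives $Q\cap Z(K)=1$. But $Q$ is normal in $P$ and $Z(P)\le Z(K)$. Hence $Q=1$ and $J$ is a normal $p$-complement of $K$, which again contradicts Theorem~\ref{centre}(ii).

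Finally, suppose that $G$ is a soluble $A$-group, with no assumption on $|H|$. Then $G'\cap Z(G)=1$ by Lemma~\ref{known}(i), and so $|G|=|H|$ by Lemma~\ref{Fnot1}. Each Sylow subgroup $P$ of $G$ is normal in the abelian closed subgroup $C_G(C_G(P))$, and therefore belongs to $\cF$. By Corollary~\ref{Fitting}, $H$ is soluble and has the same Fitting height as $G$.
\end{proof}

\end{document}
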